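\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bF}{\mathbf F}

\begin{document}
\title{Damping of sound and spin waves in Bose--Einstein condensates of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-wavelength damping of the sound-like modes of a homogeneous spinor condensate is obtained to leading order in the interaction, for arbitrary spin and scattering lengths. The rate is the sum of an intraband term and a universal function of the exchange splittings, uniformly from low to high temperatures. For the polar spin-1 gas the spin-wave rate of the random phase approximation is multiplied by $z/(e^z-1)$, where $z$ diverges at long wavelengths. Closed forms are also given for density waves, ferromagnetic magnons and the cyclic spin-2 state. In magnetized states of low symmetry the linear law is replaced by a square-root law.
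\end{abstract}
\maketitle

Optical traps leave the spin of condensed atoms free \cite{MIT}, and the resulting condensates carry spin waves as well as sound \cite{Ho,OM}. Their ground states and undamped spectra are known for many values of the spin \cite{KU,TN}. The widths of the modes are less well understood. We study them here for a homogeneous gas in zero magnetic field.

Sz\'epfalusy and Szirmai \cite{SS} calculated the Landau damping for spin 1 in the random phase approximation (RPA), at temperatures high compared with the mean-field energy. With $\hbar=k_B=1$, the natural unit for a mode of velocity $c$ is
\begin{equation}\label{g0}
\gamma_0=\frac{M^2c^2Tk}{4\pi N_0},
\end{equation}
where $M$ is the atomic mass and $N_0$ the condensate density. In the polar state they found $3\gamma_0$ for sound and $2\gamma_0$ for spin waves. The RPA is not a controlled approximation. Already for scalar atoms it gives $\gamma_0$ \cite{SK}, while the correct coefficient is $3\pi/8$ \cite{PS,Gi}; see \cite{DP} for a recent mathematical treatment of the scalar rates.

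Exchange was later included for spin 1 in a self-consistent Hartree--Fock model \cite{SSK}, whose internal lines are particles rather than Bogoliubov quasiparticles. That model contains the exchange splitting of the thermal components which is important below (see also \cite{Na}). The spin-1 Beliaev theory \cite{PKU} and the decay of phonons into spin waves in mixtures \cite{RP} were worked out at $T=0$. Formal finite-temperature rates exist for two components \cite{Bh}, and the scalar formula has been used as an estimate for a spin mode \cite{BPV}. Exponential suppression of Landau damping by a threshold is familiar from other superfluids \cite{NW,SZ}. To our knowledge the leading coefficient has not been determined for spinor gases, even for spin 1.

We determine it for every spin $f$. First the rate is reduced to one energy integral, and a Ward identity fixes the vertex. The limit $k\to0$ is then taken separately for small, moderate and large energies of the thermal quasiparticle. Finally the result is evaluated for particular states. Throughout, $\gamma$ is the one-loop amplitude damping, that is, the term of order $1/N_0$ at fixed $\mu$, $T$, $k$ and ratios of the scattering lengths. All asymptotic statements refer to this quantity.

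We take the Hamiltonian
\begin{equation}
H=\int d^3r\Big[\phi^\dagger\Big(-\frac{\nabla^2}{2M}-\mu\Big)\phi+U(\phi^\dagger,\phi)\Big].
\end{equation}
Here $\phi$ has $2f+1$ components, $\mu>0$, and $U$ is any quartic contact interaction invariant under phase changes and spin rotations. The condensate $\sqrt{N_0}\,\zeta$ is a local minimum of $U-\mu\phi^\dagger\phi$. Brackets $\langle\cdot\rangle$ denote averages in the unit spinor $\zeta$.

Put $\Phi=\sqrt{N_0}(\zeta,\zeta^*)$ and $\Psi=(\delta\phi,\delta\phi^\dagger)$. The quadratic and cubic parts of $U-\mu\phi^\dagger\phi$ are $\frac12\Psi^\dagger K\Psi$ and $\frac16\Psi^\dagger K'[\Psi]\Psi$, where
\begin{equation}
K=\begin{pmatrix}h&D\\ D^\dagger&h^T\end{pmatrix}\ge0
\end{equation}
is the Hessian and $K'[v]$ is its derivative in the direction $v$. Third derivatives are symmetric, so $K'[v]v'=K'[v']v$.

With $\sigma=\diag(1,-1)$ and $e=p^2/2M$, the Bogoliubov equation reads
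\begin{equation}\label{bog}
(\ve\sigma-K)\chi=e\chi .
\end{equation}
We regard the energy $\ve$ as the independent variable. Then (\ref{bog}) is a Hermitian eigenvalue problem, and by Rellich's theorem \cite{Kato} its eigenvalues and orthonormal eigenvectors can be chosen analytic in real $\ve$. Identically equal eigenvalues form a \emph{band} $e_j(\ve)$, with projector $P_j$ and multiplicity $g_j$. We have
\begin{equation}\label{x}
x_j\equiv\frac{de_j}{d\ve}=\chi^\dagger\sigma\chi,\qquad
\ve x_j-e_j=\chi^\dagger K\chi\ge0 .
\end{equation}
Physical solutions have $e_j>0$. For $\ve>0$ they satisfy $0<x_j\le1$ and $e_j\le\ve$, and the normalized quasiparticle amplitude is $\chi/\sqrt{x_j}$. Solutions with $\ve<0$ are their conjugates.

Consider a mode with momentum $k$, frequency $\omega$ and unnormalized amplitude $w$. The tadpole and quartic one-loop graphs are static and give no width. The cubic graph gives the golden-rule rates \cite{PS,Gi}: $\pi\sum|{\cal V}|^2(n_a-n_b)\delta(\omega+\ve_a-\ve_b)$ for Landau processes and $\frac\pi2\sum|{\cal V}|^2(1+n_a+n_b)\delta(\omega-\ve_a-\ve_b)$ for Beliaev processes. Here ${\cal V}$ is the cubic vertex between normalized amplitudes and $n(\ve)=(e^{\ve/T}-1)^{-1}$.

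The momentum integral equals $(M^2/4\pi^2k)\int de_a\,de_b$ over the region in which the three momenta form a triangle,
\begin{equation}\label{tri}
|e_b-e_a-e_k|\le2\sqrt{e_ae_k}.
\end{equation}
The Jacobians $de=x\,d\ve$ cancel the normalization factors. Therefore
\begin{align}
\gamma&=\frac{M^2e_k\omega T}{\pi k\,w^\dagger\sigma w}\,R,\label{gam}\\
R&=\frac1{4e_k}\int_{-\omega/2}^\infty\! d\ve\,
\frac{|n(\ve)-n(\ve+\omega)|}{\omega T}\sum_{a,b}|V_{ba}|^2,\label{R}\\
V_{ba}&=\chi_b(\ve+\omega)^\dagger K'[w]\,\chi_a(\ve).
\end{align}
The sum runs over physical solutions obeying (\ref{tri}), and $\ve<0$ is the Beliaev part. For a degenerate mode (\ref{gam}) is a diagonal element of the damping matrix; this matrix is scalar on an irreducible multiplet. For $\omega\le T$ the thermal fraction in (\ref{R}) is at most $2/[|\ve|(\ve+\omega)]$.

Let $X$ be a complex combination of $1,F_x,F_y,F_z$, and let $\hat X=\diag(X,-X^T)$. Invariance of $U$ gives $K\hat X\Phi=0$ and $K'[\hat X\Phi]=[\hat X,K]$. Between any two solutions of (\ref{bog}) this becomes the Ward identity
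\begin{equation}\label{ward}
\chi_b^\dagger K'[\hat X\Phi]\chi_a
=\chi_b^\dagger\big[e_b-e_a-(\ve_b-\ve_a)\sigma\big]\hat X\chi_a .
\end{equation}

For spin waves we assume that the minimum is \emph{nondegenerate}: every null vector of $K$ has the form $\hat Y\Phi$. The density mode will not need this assumption. On such vectors
\begin{equation}\label{form}
(\hat Z\Phi)^\dagger\sigma\hat Y\Phi=N_0\langle[Z^\dagger,Y]\rangle .
\end{equation}
This form vanishes if $\langle\bF\rangle=0$ and has rank two otherwise. First-order perturbation theory in $\ve$ then gives the known two kinds of gapless band \cite{TN}. \emph{Sound-like} bands have $e=O(\ve^2)$, and their limiting vectors are $\sigma$-orthogonal to all null vectors. If $\langle\bF\rangle\ne0$ there is also one \emph{quadratic} band, $e=x_q|\ve|+O(\ve^2)$.

For a sound-like mode, $\omega\simeq ck$, expansion of (\ref{bog}) gives
\begin{equation}
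w=\hat X\Phi+\omega\eta+O(k^2),\qquad K\eta=\sigma\hat X\Phi,
\end{equation}
with $X$ the generator of the mode. Let $\rho=|\hat X\Phi|^2/2N_0$, which is $\langle X^2\rangle$ for Hermitian $X$. By (\ref{x}), $w^\dagger\sigma w\simeq2N_0\rho\,\omega/Mc^2$, so that $\gamma\simeq\gamma_0R/\rho$. The Ward identity yields
\begin{equation}\label{V}
V_{ba}=\chi_b^\dagger\big[(e_b-e_a)\hat X+\omega(K'[\eta]-\sigma\hat X)\big]\chi_a+O(k^2).
\end{equation}
We split (\ref{R}) at a small energy $\delta$ and a large energy $\Lambda$. We let $k\to0$ first, and then $\delta\to0$ and $\Lambda\to\infty$. All constants below are independent of $T\ge T_0$, where $T_0>0$ is arbitrary.

\emph{Small energies}, $|\ve|\le\delta$. We show that, with one exception, the integrand of $R$ is $O(|\ve|^{-1/2})$ uniformly in $k$. This range then contributes $O(\delta^{1/2})$.

For the density mode, homogeneity of $U$ gives $K\Phi=2\mu\Phi$ and $K'[\Phi]=2(K+\mu)$. Hence $X=1$, $w=\sigma\Phi+(e_k/\omega)\Phi$ and $\omega^2=e_k(e_k+2\mu)$ exactly. Put $d=e_b-e_a$. Equation (\ref{bog}) implies $\omega\chi_b^\dagger\sigma\chi_a=d\,\chi_b^\dagger\chi_a$, and with (\ref{ward}) we obtain, for all $k$,
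\begin{equation}\label{Vn}
V_{ba}=\frac{\chi_b^\dagger\chi_a}{\omega}\Big[d^2-e_k^2+2e_k\Big(\frac{\ve d}{\omega}-e_a\Big)\Big].
\end{equation}
By (\ref{tri}) and $e_a\le|\ve|$, this is $O(k^2|\ve|^{1/2}+k|\ve|)$. The integrand is therefore bounded.

For a spin wave write $\chi_a=\hat Y\Phi+O(\ve)$. Since $V_{ba}=\chi_b^\dagger K'[\chi_a]w$, we may apply (\ref{ward}) to the leg $a$. Using (\ref{tri}),
\begin{equation}\label{b1}
V_{ba}=O(k\sqrt{e_a}+|\ve|).
\end{equation}
Also $K'[\eta]\hat Y\Phi=[\hat Y,K]\eta$, so for every null vector $v$
\begin{equation}\label{comm}
v^\dagger(K'[\eta]-\sigma\hat X)\hat Y\Phi=v^\dagger\sigma[\hat Y,\hat X]\Phi .
\end{equation}
There are three cases.

(i) Both bands are sound-like. Then (\ref{comm}) vanishes at $v=\chi_b(0)$, and (\ref{V}) gives $V=O(k(|\ve|+\omega))$. The integrand is thus bounded for $\ve\ge\omega$. For $|\ve|<\omega$ we have both $V=O(k^2)$ and, by (\ref{b1}), $V=O(\ve)$. Hence $|V|^2=O(k^3|\ve|^{1/2})$, which gives the claim.

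(ii) Exactly one band is quadratic. The triangle condition forces it to be $a$, with $|\ve|=O(k^2)$. By (\ref{b1}) the integrand is $O(1/k)$, and this is $O(|\ve|^{-1/2})$ there.

(iii) Both bands are quadratic. For $0<\ve\le\delta$ we have $e_b-e_a\simeq x_q\omega$, which violates (\ref{tri}). There remains the decay into two magnons. It is allowed in an interval of length $\frac12(2\omega e_k/x_q)^{1/2}[1+o(1)]$ adjoining $\ve=-\omega/2$, where $V=\omega\kappa+O(k^{3/2})$ and $\kappa$ is the value of (\ref{comm}).

To evaluate $\kappa$, choose the $z$ axis along $\langle\bF\rangle$, so that $X=F_z-\langle F_z\rangle$. Write the limiting unit vector of the quadratic band as $\hat Z\Phi$, with $Z=\alpha F_++\beta F_-+\ldots$, where the omitted terms commute with $F_z$. Its conjugate corresponds to $Y=-Z^\dagger$, and (\ref{form}) gives
\begin{equation}
|\kappa|=N_0\big|\langle[Z^\dagger,[Z^\dagger,F_z]]\rangle\big|=4N_0|\alpha\beta\langle F_z\rangle| .
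\end{equation}
If $\kappa=0$, this decay contributes $O(k^{1/2})$ to $R$. The case $\kappa\ne0$ is the exception, and we return to it below.

\emph{Moderate energies}, $\delta\le\ve\le\Lambda$. Here (\ref{tri}) and (\ref{V}) give $V=O(k)$, so the integrand is bounded. Distinct analytic bands cross at finitely many points. Away from these, (\ref{tri}) fails for small $k$ unless $a$ and $b$ lie in the same band. In that case $e_b-e_a\simeq x_j\omega$, and (\ref{tri}) becomes $2e_j>Mc^2x_j^2$: the quasiparticle must be faster than the wave.

Moreover $V/\omega$ tends to a matrix element of
\begin{equation}\label{W}
W_j=P_j\big[(x_j-\sigma)\hat X+K'[\eta]\big]P_j .
\end{equation}
By (\ref{ward}), adding a vector $\hat Y\Phi$ to $\eta$ does not change $W_j$. The thermal fraction equals $-n'(\ve)/T+O(\omega/\ve^3)$, and $-n'/T\le\ve^{-2}$. Bounded convergence now gives, uniformly in $T$, the part $\delta\le\ve\le\Lambda$ of
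\begin{equation}\label{I}
I=\frac{Mc^2}{2}\sum_j\int_0^\infty\! d\ve\,\frac{-n'}{T}\,
\Tr(W_j^\dagger W_j)\,\theta(2e_j-Mc^2x_j^2).
\end{equation}
The omitted parts of $I$ are $O(\delta^{1/2})$ and $O(1/\Lambda)$.

\emph{Large energies}, $\ve\ge\Lambda$. The matrix $\sigma-K/\ve$ is analytic in $1/\ve$. The physical bands therefore satisfy $e_j=\ve-h_j+O(1/\ve)$ and $P_j=Q_j+O(1/\ve)$. Here the $h_j$ are eigenvalues of the Hartree--Fock matrix $h$, and the $Q_j$ are projectors in the upper block. Within one band $V=O(k)$, which contributes $O(1/\Lambda)$.

For distinct bands, analyticity gives
\begin{equation}
e_j-e_i=d_{ij}\,\ve^{-\nu}[1+O(1/\ve)],\qquad d_{ij}\ne0,
\end{equation}
with an integer $\nu=\nu_{ij}\ge0$. Generically $\nu=0$ and $d_{ij}=h_i-h_j$. Define
\begin{equation}
\ve_{ij}=(d_{ij}^2/4e_k)^{1/(2\nu+1)},
\end{equation}
which diverges as $k\to0$. Condition (\ref{tri}) reads $(\ve_{ij}/\ve)^{\nu+1/2}\le1+O(\ve^{-1/2})$, so it amounts to $\ve\ge\ve_{ij}[1+o(1)]$. In this region $e_j-e_i=O(k\sqrt\ve)$, and (\ref{V}) gives
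\begin{equation}
\sum|V_{ba}|^2=d_{ij}^2\ve^{-2\nu}\,t_{ij}+O(k^2\sqrt\ve),
\end{equation}
where $t_{ij}=\Tr(Q_jXQ_iX^\dagger)$. The remainder contributes $O(\Lambda^{-1/2})$. The integrand of $R$ is $O(1/\ve)$, so the relative shift $o(1)$ of the threshold contributes $o(1)$. What is left is
\begin{align}
J&=\sum_{i\ne j}t_{ij}\,B_{\nu_{ij}}(\ve_{ij}/T),\label{J}\\
B_\nu(z)&=z^{2\nu+1}\int_z^\infty\frac{y^{-2\nu}e^y\,dy}{(e^y-1)^2}.
\end{align}
In the generic case this is
\begin{equation}
B(z)\equiv B_0(z)=\frac{z}{e^z-1},\qquad z=\frac{(h_i-h_j)^2}{4e_kT}.
\end{equation}

Adding the three ranges gives the main result. \emph{As $k\to0$, uniformly in $T\ge T_0$,}
\begin{equation}\label{main}
\boxed{\;\gamma=\frac{\gamma_0}{\rho}\big[I(T)+J(k,T)+o(1)\big].\;}
\end{equation}
\emph{This holds for the density mode of every stable condensate. It holds for every sound-like spin wave of a nondegenerate condensate with $\langle\bF\rangle=0$ or $\kappa=0$.}

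At fixed $T$ the term $J$ disappears as $k\to0$. If $T\to\infty$ is taken first, it stays finite. The two limits therefore do not commute, and the uniformity in (\ref{main}) covers the whole crossover between them.

If $\kappa\ne0$, case (iii) contributes a term of order $k^{-1/2}$ to $R$, while the rest is bounded. Inserting its interval length and vertex in (\ref{gam}), we find
\begin{equation}\label{anom}
\gamma\simeq\frac{M^3c^3|\kappa|^2}{16\pi N_0\rho}\Big(\frac{2\omega e_k}{x_q}\Big)^{1/2}\coth\frac{\omega}{4T}.
\end{equation}
Thus $\gamma\propto Tk^{1/2}$. This requires $\alpha\beta\neq0$, that is, elliptical precession of the quadratic magnon. A symmetry axis of order three or more along $\langle\bF\rangle$ excludes it. Equations (\ref{main}) and (\ref{anom}) together cover all sound-like modes of nondegenerate condensates.

We now evaluate (\ref{main}), beginning with the \emph{density mode}. Here $\rho=1$, $J=0$, $Mc^2=\mu$ and $\eta=\Phi/2\mu$. Equations (\ref{x}) and (\ref{W}) give
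\begin{equation}\label{In}
I=\frac\mu2\sum_jg_j\!\int_{2e_j>\mu x_j^2}\!\!d\ve\,\frac{-n'}{T}\Big[x_j^2+\frac{\ve x_j-e_j}{\mu}\Big]^2 .
\end{equation}
The damping of sound in any spinor condensate is thus fixed by the dispersion relations alone. The phonon term reproduces the scalar function $I_{\rm sc}(T/Mc^2)$. It tends to $3\pi/8$ at high temperature \cite{PS} and to $(3\pi^4/10)(T/Mc^2)^3$ at low temperature, which is the Hohenberg--Martin law \cite{HM}.

In the intermediate region $T\gg\mu$ we replace $-n'/T$ by $\ve^{-2}$. A band $\ve=e+u\mu$ then contributes
\begin{equation}
L(u)=\frac{(1+u)^2}{1+2u}.
\end{equation}
For a band $\ve^2=e(e+2s\mu)$, substitute $y=s(s^2+\ve^2/\mu^2)^{-1/2}$. Then $x^2=1-y^2$, the bracket in (\ref{In}) is $(1-y)(1+s+y)$, and the threshold is $y(1+y)<2s$. With $\sin\varphi=\min\{1,(\sqrt{1+8s}-1)/2\}$ the band contributes
\begin{align}
G(s)&=\frac1{2s}\int_0^{\sin\varphi}\!dy\,\frac{(1-y)^{1/2}(1+s+y)^2}{(1+y)^{3/2}}\nonumber\\
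&=\frac{\varphi+\sin\varphi\cos\varphi}{4s}+\varphi+\cos\varphi-1\nonumber\\
&\quad+s\Big(1-\frac\varphi2-\frac{\cos\varphi}{1+\sin\varphi}\Big).
\end{align}
In particular $G(0)=1$ and $G(1)=3\pi/8$.

There is a simple result for every $f$ when the spin-dependent couplings are small. Scale them by $\lambda$. The blocks $h_\perp,D_\perp$ of $K$ orthogonal to the condensate are then $O(\lambda)$. Set $\mu=1$. For these bands the region of (\ref{In}) stays away from $\ve=0$. Indeed it requires $x<2\ve$, while (\ref{bog}) and (\ref{x}) give
\[
\ve=\chi^\dagger\sigma K\chi+ex\le(\|K_\perp\|\,\ve x)^{1/2}+\ve x^2 .
\]
With $t=1/\ve$, perturbation theory gives $e_j=\ve-h_j+b_jt/2+O(\lambda^3t^2)$, where $\sum_jg_jb_j=\Tr D_\perp D_\perp^\dagger$. To second order each branch contributes
\[
\tfrac12\int_0^{t_j}(1+h_j-b_jt-b_jt^2)^2dt=1+h_j^2+\tfrac43b_j,
\]
where $t_j=2/(1+2h_j)+12b_j$. For $T\gg\mu$ we therefore have
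\begin{equation}\label{univ}
\frac{\gamma_{nn}}{\gamma_0}=2f+\frac{3\pi}8+\frac{\Tr(h_\perp^2+\frac43D_\perp D_\perp^\dagger)}{\mu^2}+O(\lambda^3).
\end{equation}
The leading term is the same in all phases. There is no first-order correction, and the second-order one is nonnegative.

For spin 1, $U=\frac12c_n(\phi^\dagger\phi)^2+\frac12c_s(\phi^\dagger\bF\phi)^2$. In the \emph{polar state} ($c_s>0$) the bands are the phonon, with $h=\mu=c_nN_0$, and the doublet $\ve^2=e(e+2c_sN_0)$, with $h=c_sN_0$. For $T\gg\mu$,
\begin{equation}\label{poln}
\gamma_{nn}=\gamma_0\big[3\pi/8+2G(c_s/c_n)\big].
\end{equation}

For the spin wave take $X=F_x$, so $\rho=1$, and assume $c_s\ne c_n$. The operator in (\ref{W}) changes $F_z$ by one unit, whereas the two members of the doublet differ by two. Hence $I=0$. Between the phonon and the doublet $t_{ij}=1$ in either direction, and so
\begin{equation}\label{pols}
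\gamma_{++}=2\gamma_0\Big[\frac{z}{e^z-1}+o(1)\Big],\quad
z=\frac{(c_n-c_s)^2N_0^2}{4e_kT}.
\end{equation}
The RPA value of \cite{SS} is the limit $z\to0$. It arises from interband transitions of fast atoms. For $z\gg1$ these atoms are not thermally populated, and at fixed temperature no term linear in $k$ survives.

In the spin-1 \emph{ferromagnetic state} ($c_s<0$) the bands are the phonon, $\ve=e$, and $\ve=e+2|c_s|N_0$. For $T\gg\mu$,
\begin{equation}
\gamma_{nn}=\gamma_0\Big[\frac{3\pi}8+1+L\Big(\frac{2|c_s|}{c_n+c_s}\Big)\Big].
\end{equation}

The same method gives the quadratic magnon of the nondegenerate saturated ferromagnet $\zeta=|f\rangle$ for any $f$. Label the bands by $m$ and assume the $h_m$ distinct. Now $w=\hat F_-\Phi$, $\omega=e_k$ and $w^\dagger\sigma w=2fN_0$ exactly, and (\ref{ward}) is the exact vertex. It connects only $m$ with $m-1$, so moderate energies contribute $o(1)$ to $R$. At small energies the only candidates are absorption and emission of a phonon by the magnon. For these (\ref{tri}) would require $|\ve|=O(k|\ve|)$, so they are closed. The large-energy argument is unchanged, and
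\begin{equation}
\gamma=\frac{Tk^3}{8\pi fN_0}\Big[\sum_{m>-f}(f+m)(f-m+1)B(z_m)+o(1)\Big],
\end{equation}
with $z_m=(h_m-h_{m-1})^2/4e_kT$.

Spin waves can also have $I\ne0$, as the spin-2 \emph{cyclic state} shows. Let $U=\frac12[c_0(\phi^\dagger\phi)^2+c_1(\phi^\dagger\bF\phi)^2+c_2|A_{00}|^2]$, where $A_{00}$ is the singlet pair amplitude \cite{KU}, and $\zeta=(1,0,i\sqrt2,0,1)/2$. The bands are \cite{KU} the phonon, the singlet $\ve=e+2c_2N_0/5$, and the triplet $\ve^2=e(e+2Mc^2)$ with $Mc^2=2c_1N_0$. We assume that the three values of $h$ are distinct.

Take $X=F_z$, so $\rho=2$. Tetrahedral symmetry gives $W_j=0$ for the two simple bands. On the triplet write $\delta\phi=\sum_l\xi_lF_l\zeta/\sqrt2$. Direct calculation gives $\langle F_jF_iF_l\rangle=\sqrt3|\epsilon_{jil}|+i\epsilon_{jil}$. Thus $F_z$ acts on $\xi$ as $S+A$, with $S$ symmetric, $A$ antisymmetric and $\Tr S^2=3/2$.

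The only cubic term with three triplet legs is $c_1\sqrt{2N_0}\sum_i(\xi_i+\xi_i^*)\xi^\dagger F_i\xi$. The vector $\eta$ is a real shift of $\xi_z$ by $\sqrt{2N_0}/2Mc^2$. To first order in this shift the cubic term changes by
\[
\xi^\dagger S\xi+\tfrac12(\xi+\xi^*)^TS(\xi+\xi^*),
\]
since the terms containing $A$ cancel. Put $y=(1-x^2)^{1/2}$. On the triplet band,
\[
K'[\eta]\to(2-y)S,\quad \hat X\to xS+A,\quad \sigma\hat X\to S+xA .
\]
Hence $W=(1-y)(2+y)S$, which is $S$ times the vertex of the scalar gas. Finally $t_{ij}=2$ between the triplet and either simple band. Therefore
\begin{equation}
\frac\gamma{\gamma_0}=\frac34I_{\rm sc}\Big(\frac T{Mc^2}\Big)+2B(z_1)+2B(z_2)+o(1),
\end{equation}
where $4e_kTz_1=(c_0-2c_1)^2N_0^2$ and $4e_kTz_2=(2c_2/5-2c_1)^2N_0^2$. For $T\gg Mc^2$ the coefficient crosses over from $9\pi/32$ at the longest wavelengths to $4+9\pi/32$.

For sodium, the scattering lengths used in \cite{SS} give $c_s/c_n=0.04$. Equation (\ref{poln}) then yields $\gamma_{nn}=3.18\,\gamma_0$, close to the RPA value. The spin wave differs much more. In the linear part of its spectrum, $e_k<c_sN_0$, we have $z>5.7\,\mu/T$. At $N_0=3\times10^{20}\,{\rm m}^{-3}$ and $T=100$~nK one finds $\mu\approx210$~nK, so $z>12$ and $B(z)<10^{-4}$. The term that reproduces the RPA is then negligible. The width is set by higher orders in $k$ or in the loop expansion, which we have not calculated.

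We close with the range of validity. As for scalar atoms, the one-loop rate describes the collisionless regime of a dilute gas away from the transition. It also requires the thermal corrections to the band splittings to be small. Higher loops have not been estimated, and they must matter for (\ref{anom}) once $\gamma$ approaches $\omega$. Gapped modes, quadratic magnons of unsaturated states, and spin waves of accidentally degenerate states such as the spin-2 nematic have not been treated. Within this range the rates apply both to the one-particle propagators and to the collective response functions that share their poles \cite{SS}. In a box trap, (\ref{pols}) could be tested by plotting $\gamma_{++}/Tk$ against $Tk^2$ at fixed condensate density, where the data should fall on a single curve.

\end{document}
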